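\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Identifiability of mixed-type multivariate response regressions with unrestricted covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When responses of mixed types are modeled through a latent normal vector, the latent variances of binary responses are usually fixed to secure identifiability. We show that under the logit link this is rarely necessary. If one response has at least four possible values, then, for any design of full rank, almost every choice of regression coefficients and unrestricted covariance matrix is identified. If all responses are binary and each has an intercept, the same holds whenever the design yields more distinct joint success probabilities than there are parameters. In particular, four binary responses suffice even without predictors, while three do not. For the classical multivariate regression with normal, Poisson, and Bernoulli responses, we list all designs with an intercept for which generic identifiability fails. The main tool is the algebraic independence of logistic-normal integrals and their derivatives.
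\end{abstract}

\section{Introduction}

Studies in medicine and genomics often record binary, count, and continuous outcomes on the same subjects. A convenient joint model for such a response vector $Y\in\R^r$ lets its elements follow conditionally independent generalized linear models, with linear predictors given by
\begin{equation}\label{eq:latent}
  W\sim\rN_r(X\beta,\Sigma).
\end{equation}
The dependence between responses is then described by $\Sigma$, and inference requires knowing how much of $(\beta,\Sigma)$ the distribution of the data determines. \citet[Theorem 2.2]{EM} prove identifiability under three conditions: the links are identity, log, or logit; the design has full rank; and $\Sigma_{jj}$ is known for every response with logit link. Restrictions like the last are common \citep{Dunson,Bai}, the reason being that one success probability cannot determine both a latent mean and a latent variance. That reasoning concerns a single marginal distribution, however, and the joint distribution can say more.

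\begin{example}\label{ex:one}
Let $Y_1$ be conditionally normal and $Y_2$ Bernoulli, with no predictors. If $\Sigma_{12}=0$, any change in $\Sigma_{22}$ can be offset by a change in the intercept. If $\Sigma_{12}\neq0$, then $\pr(Y_2=1\mid Y_1=y)$ is a smoothed logistic curve in $y$, and its shape reveals the amount of smoothing. As a consequence, all five parameters are identified.
\end{example}

The mechanism in Example \ref{ex:one} is known from logistic regression with measurement error \citep{Kuchenhoff}. The closest result to ours is by \citet{Shklyar}, who shows for one binary response and one predictor that four distinct predictor values identify the latent variance when the slope is non-zero. \citet{Labouriau} considers moment-based conditions for models with one random component. With several binary responses, \eqref{eq:latent} gives the logit-normal model of \citet{Coull}. \citet{RHS} found that model to be poorly identified empirically unless constrained, and its probit version to be unidentified. If the latent distribution is left unspecified, exact identifiability fails almost everywhere \citep{Cui}. We are not aware of earlier work that determines when \eqref{eq:latent}, with logit links and unrestricted $\Sigma$, is identifiable.

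We give three results. Theorem \ref{thm:mixed} extends the theorem of \citet{EM} to arbitrary exponential families and replaces known variances by a weak condition on the zeros of $\Sigma$. Theorem \ref{thm:binary} treats the harder setting where all responses are binary, so that the data determine only finitely many numbers. It shows that one more such number than there are parameters is enough for global identification almost everywhere. This does not follow from general results for analytic models such as that of \citet{Sontag}, where the experiments are chosen generically; here the design is given, and may consist of intercepts only. Theorem \ref{thm:classical} gives a necessary and sufficient condition when all responses have the same predictors. Proofs are in the Supplementary Materials at the end of the paper.

\section{Model}

\subsection{Specification}

Let $(Y_i,W_i)$, $i=1,\dots,n$, be independent, with $W_i\sim\rN_r(X_i\beta,\Sigma)$ and $X_i\in\R^{r\times q}$ non-stochastic. Write $x_{ij}^\tsp$ for the $j$th row of $X_i$ and $\mathcal X\in\R^{rn\times q}$ for the matrix stacking the $X_i$. Given $W_i$, the elements of $Y_i$ are independent, and $Y_{ij}$ has density $f_j(\cdot\mid W_{ij})$ with respect to a $\sigma$-finite measure $\nu_j$, where
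\[
  f_j(y\mid w)=\exp[\{yw-c_j(w)\}/\psi_j],\qquad w\in\R,
\]
and $\psi_j>0$ is known. The \emph{values} of response $j$ are the support points of $\nu_j$, of which we assume there are at least two. A response with two values is called \emph{binary} and is taken to be Bernoulli with logit link. We call a response normal or Poisson if its conditional distribution is $\rN(w,\psi_j)$ or $\mathrm{Poi}(e^w)$.

The parameter $\theta=(\beta,\Sigma)$, with $\Sigma$ positive definite, ranges over an open convex set $\Theta\subseteq\R^d$, where
\[
  d=q+r(r+1)/2.
\]
We say $\theta$ is \emph{identified} if no other parameter gives the same distribution of $(Y_1,\dots,Y_n)$, and \emph{locally identified} if no other parameter in some neighborhood does. When a variance is said to be known, only parameters with that variance are compared. The model is \emph{generically identifiable} if, with no variances known, Lebesgue almost every $\theta\in\Theta$ is identified.

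Some exceptional set is unavoidable if there is a binary response: when $\beta=0$ and $\Sigma$ is diagonal, its latent variance has no effect on the data. Note also that no parameter is identified unless $\mathcal X$ has full column rank.

\subsection{Identifiability with responses of mixed types}

Our first result shows that the information in Example \ref{ex:one} can come from nearly any non-binary response. It can also be passed from one binary response to another.

\begin{theorem}\label{thm:mixed}
Suppose $\mathcal X$ has full column rank. Then $(\beta,\Sigma)$ is identified if every binary response $j$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $\Sigma_{jj}$ is known;
\item[(b)] $\Sigma_{jk}\neq0$ for some response $k$ with at least four values;
\item[(c)] there are responses $k_0,\dots,k_l=j$, with $k_0$ normal or Poisson and the others binary, such that $\Sigma_{k_{h-1}k_h}\neq0$ for $h=1,\dots,l$.
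\end{enumerate}
In particular, the model is generically identifiable if some response has at least four values.
\end{theorem}

Requiring (a) for every binary response recovers the result of \citet{EM}. When the responses are normal, Poisson, or binary, (c) shows that identification can fail only if some non-empty set of binary responses is independent of all remaining responses.

\section{Binary responses}

\subsection{General designs}

Suppose now that all responses are binary. For a non-empty $S\subseteq\{1,\dots,r\}$, the probability $\pr(Y_{ij}=1,\,j\in S)$ depends on $i$ only through the rows of $X_i$ indexed by $S$. Let $m_S$ be the number of distinct such submatrices. The distribution of the data is determined by
\[
  M=\sum_{S\neq\emptyset}m_S
\]
joint success probabilities. Because the logistic distribution is symmetric, design rows that are zero or opposite can make some of these redundant. We exclude that by assuming
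\begin{equation}\label{eq:sign}
  x_{ij}+x_{i'j}\neq0\quad\text{for all }i,i',j,
\end{equation}
which holds if every response has an intercept. The responses may have different predictors and may share coefficients.

\begin{theorem}\label{thm:binary}
Suppose all responses are binary, $\mathcal X$ has full column rank, and \eqref{eq:sign} holds.
\begin{enumerate}
\item[(i)] If $M<d$, almost no $\theta$ is locally identified.
\item[(ii)] If $M\geq d$, almost every $\theta$ is locally identified.
\item[(iii)] If $M>d$, almost every $\theta$ is identified.
\end{enumerate}
In particular, the model is generically identifiable whenever $r\geq4$.
\end{theorem}

The last claim holds since the singletons $S$ contribute at least $q$ to $M$, so that $M-d\geq2^r-1-r-r(r+1)/2$. For example, four responses with separate intercepts and no predictors give $M=15$ and $d=14$.

The main content of the theorem is (iii). To prove it, we show that the success probabilities and their derivatives in the latent means satisfy no polynomial relation. If identification failed on a set of positive measure, a piece of the model would have two parameterizations. By the heat equation, a derivative in $\Sigma$ has the effect of two derivatives in the latent means, whereas a derivative in $\beta$ has the effect of one. We use this difference to show that one covariance matrix would be, in the relevant entries, a function of the other alone. The tails of the logistic-normal distribution then force the parameterizations to agree.

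\subsection{Common predictors}

When $M=d$, generic identifiability can hold or fail. The next result settles these cases, and all others, for the classical multivariate regression.

\begin{theorem}\label{thm:classical}
Let $X_i=I_r\otimes x_i^\tsp$, where $x_1,\dots,x_n$ span $\R^p$, have first element one, and take $m$ distinct values. Suppose no response has exactly three values. Then generic identifiability fails if and only if all responses are binary and one of the following holds:
\begin{enumerate}
\item[(i)] $r=1$ and $m=p$;
\item[(ii)] $r=1$, $m=p+1$, and there are no $v_1,\dots,v_4\in\{x_1,\dots,x_n\}$ such that
\begin{equation}\label{eq:par}
  v_1+v_2=v_3+v_4,\qquad\{v_1,v_2\}\cap\{v_3,v_4\}=\emptyset;
\end{equation}
\item[(iii)] $r=2$ and $m=p\leq3$;
\item[(iv)] $r=3$ and $m=p=1$.
\end{enumerate}
\end{theorem}

\begin{example}[One binary response]
Any $p+2$ distinct design points spanning $\R^p$ give generic identifiability. With $p+1$ points, it is necessary and sufficient that four of them form a parallelogram or that one is the midpoint of two others. Thus a main-effects model for a $2\times2$ factorial design is generically identifiable, and a linear dose effect observed at three doses is so if and only if the doses are equally spaced.
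\end{example}

\section{Discussion}

In a generically identifiable model, fixing the latent variances of binary responses is a substantive assumption: almost no distribution in the unrestricted model belongs to the restricted one. The assumption may still be useful. Our results say nothing about precision, and since the logistic and normal distribution functions are close, the information about these variances may be small, as the findings of \citet{RHS} suggest.

Some cases remain undecided. For designs outside Theorem \ref{thm:classical} with $M=d$, which requires $r\leq3$, we have proved only local identification. We have also not classified all-binary designs that violate \eqref{eq:sign}, or models in which binary responses are accompanied only by responses with three values.

\appendix
\section*{Supplementary Materials}

\section{Preliminaries}

Let $F_0(u)=1/(1+e^{-u})$ and $F_s(u)=\E\{F_0(u+\sqrt sZ)\}$, where $Z\sim\rN(0,1)$. Then $F_s$ is the distribution function of $L+\sqrt sZ$, with $L$ standard logistic and independent of $Z$. The function $T_{s,t}=F_t^{-1}\circ F_s$ is odd, increasing, and analytic. A binary response has the same success probability under latent mean and variance $(u,s)$ as under $(T_{s,t}(u),t)$.

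As $u\to\infty$, we have $1-F_s(u)=e^{s/2-u}-e^{2s-2u}+O(e^{-3u})$, and hence $-\log\{1-F_s(u)\}=u-s/2+e^{3s/2-u}+O(e^{-2u})$. Solving $F_t\{T_{s,t}(u)\}=F_s(u)$ gives
\begin{equation}\label{eq:tail}
  T_{s,t}(u)=u+(t-s)/2-e^{3s/2}(e^{t-s}-1)e^{-u}+O(e^{-2u}).
\end{equation}
We use the following two published results.

\begin{lemma}[{\citealp[Lemmas 3 and 4]{Shklyar}}]\label{lem:shk}
The second derivative $T_{s,t}''(u)$ has the sign of $(s-t)u$. If $b\neq0$ and $(a,b,s)\neq(\tilde a,\tilde b,\tilde s)$, then $F_s(a+bw)=F_{\tilde s}(\tilde a+\tilde bw)$ for at most three $w\in\R$.
\end{lemma}

\begin{lemma}[{\citealp[Lemma 2.1]{EM}}]\label{lem:em}
Let $(W_1,W_2)$ be non-singular bivariate normal with fixed marginal distributions. If $h_1$ and $h_2$ are bounded, increasing, and non-constant, then $\E\{h_1(W_1)h_2(W_2)\}$ is strictly increasing in the covariance.
\end{lemma}

The next lemma is a form of the variation diminishing property \citep{Karlin}.

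\begin{lemma}\label{lem:vd}
Suppose response $k$ has more than $l$ values, and $D$ is continuous and integrable with $\int f_k(y\mid w)D(w)\,\dd w=0$ for $\nu_k$-almost every $y$. Then $D$ has more than $l$ zeros.
\end{lemma}

\begin{proof}
The integral converges absolutely and vanishes for at least $l+1$ distinct $y$. Suppose $D$ has at most $l$ zeros and changes sign at $h$ of them. Some non-trivial linear combination of $h+1$ of the corresponding functions $w\mapsto e^{yw/\psi_k}$ vanishes at these $h$ points. By Rolle's theorem it has at most $h$ zeros counted with multiplicity, so it changes sign exactly where $D$ does. Its product with $De^{-c_k/\psi_k}$ therefore has a non-zero integral, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:mixed}}

Suppose $\theta$ and $\tilde\theta$ give the same distribution. We consider any one observation and drop the index $i$. Two distinct normal densities agree at no more than two points. Thus, by Lemma \ref{lem:vd}, $W_k$ has the same distribution under $\theta$ and $\tilde\theta$ for every non-binary $k$.

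For each $j$, choose $y_j$ so that $\nu_j$ charges both $(-\infty,y_j]$ and $(y_j,\infty)$. By the monotone likelihood ratio property, $\pr(Y_j>y_j\mid W_j=w)$ is strictly increasing in $w$. Lemma \ref{lem:em} then shows that $\pr(Y_j>y_j,Y_k>y_k)$ is strictly increasing in $\Sigma_{jk}$ for $j\neq k$. This has two consequences. First, $\Sigma_{jk}=0$ if and only if $Y_j$ and $Y_k$ are independent, so $\Sigma$ and $\tilde\Sigma$ have the same zeros. Second, it suffices to prove $\Sigma_{jj}=\tilde\Sigma_{jj}$ for binary $j$. Indeed, all latent means then agree because $F_s$ is strictly increasing, so $\beta=\tilde\beta$, and the covariances agree by monotonicity. Under (a) there is nothing more to prove.

Suppose (b) holds. Given $W_k=w$, we have $W_j\sim\rN(a+bw,s)$ with $b\neq0$ under $\theta$, and $W_j\sim\rN(\tilde a+\tilde bw,\tilde s)$ under $\tilde\theta$. Let $D(w)$ be the common density of $W_k$ times $F_s(a+bw)-F_{\tilde s}(\tilde a+\tilde bw)$. Since the two distributions of $(Y_j,Y_k)$ agree, Lemma \ref{lem:vd} shows $D$ has more than three zeros. By Lemma \ref{lem:shk}, $(a,b,s)=(\tilde a,\tilde b,\tilde s)$, and so $\Sigma_{jj}=s+b^2\Sigma_{kk}=\tilde\Sigma_{jj}$.

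Suppose (c) holds. Take a shortest such sequence and relabel it $0,\dots,l$. Non-consecutive members then have zero latent covariance under both parameters. We show by induction on $h$ that $(W_h,Y_{h+1},\dots,Y_l)$ has the same distribution under $\theta$ and $\tilde\theta$; the case $h=l$ finishes the proof.

For $h=0$, let $A$ be an event determined by $Y_1,\dots,Y_l$. The measure $\pr(W_0\in\cdot\,,A)$ is recovered from $\pr(Y_0\in\cdot\,,A)$ by Fourier inversion in the normal case. In the Poisson case it is recovered from the Laplace transform $\E(1_Az^{Y_0})=\E[1_A\exp\{(z-1)e^{W_0}\}]$, $0<z<1$.

Suppose the claim holds for some $h<l$, and write $W_{h+1}=a+bW_h+\varepsilon$ with $\varepsilon$ centered and independent of $W_h$. The function $\pr(Y_{h+1}=1\mid W_h=w)$ is the same under both parameters, so by Lemma \ref{lem:shk} $a$ and $b\neq0$ are too. Moreover, $(\varepsilon,Y_{h+2},\dots,Y_l)$ is independent of $W_h$. Hence, for $A$ determined by $Y_{h+2},\dots,Y_l$,
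\[
  \pr(Y_{h+1}=1,A\mid W_h=w)=\int F_0(a+bw+z)\,\pr(\varepsilon\in\dd z,A).
\]
Differentiating in $w$ gives a convolution with the logistic density, whose Fourier transform has no zeros. Thus $(\varepsilon,Y_{h+2},\dots,Y_l)$ has the same distribution under both parameters. Adding the independent variable $a+bW_h$ to $\varepsilon$ gives the claim for $h+1$. \qed

\section{Algebraic independence}

In this section and the next, the assumptions of Theorem \ref{thm:binary} hold. A \emph{row} is a pair $(j,x_{ij})$, and a \emph{cell} is a set of rows $C=\{(j,x_{ij}):j\in S\}$ for some $i$ and non-empty $S=S(C)$. There are $M$ distinct cells, and non-empty subsets of cells are cells. For a multi-index $\alpha=(\alpha_j)_{j\in S(C)}$, define
\[
  P_{C,\alpha}(\theta)=\E\Big\{\prod_{(j,x)\in C}F_0^{(\alpha_j)}(x^\tsp\beta+Z_j)\Big\},\qquad (Z_1,\dots,Z_r)\sim\rN_r(0,\Sigma).
\]
These functions are analytic on $\Theta$. Let $P_C=P_{C,0}$ and $P=(P_C):\Theta\to\R^M$. By inclusion--exclusion, two parameters give the same distribution if and only if they give the same value of $P$. With $1_j$ denoting a unit multi-index, the heat equation gives, for $j\neq k$ in $S(C)$,
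\begin{equation}\label{eq:heat}
  \frac{\partial P_{C,\alpha}}{\partial\beta}=\sum_{(j,x)\in C}P_{C,\alpha+1_j}x,\qquad
  \frac{\partial P_{C,\alpha}}{\partial\Sigma_{jj}}=\frac12P_{C,\alpha+1_j+1_j},\qquad
  \frac{\partial P_{C,\alpha}}{\partial\Sigma_{jk}}=P_{C,\alpha+1_j+1_k}.
\end{equation}

\begin{lemma}\label{lem:uni}
Fix $j$. For almost every $\beta$, the functions $s\mapsto s$ and $s\mapsto F_s^{(h)}(x^\tsp\beta)$ on $(0,\infty)$, where $(j,x)$ is a row and $h\geq0$, are algebraically independent over $\R$.
\end{lemma}

\begin{proof}
\emph{Passing to formal series.} Suppose not. Then some finite set of monomials in these functions is linearly dependent for all $\beta$ in a non-null set. The functions are smooth on $[0,\infty)$, so the Taylor series of the monomials at $s=0$ are dependent too. The maximal minors of their matrix of coefficients are analytic in $\beta$, and therefore vanish identically.

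By \eqref{eq:sign}, we can choose $\beta_0$ so that the numbers $\gamma_x=x^\tsp\beta_0$ have distinct, non-zero absolute values. Put $\beta=z\beta_0$. The coefficients then belong to the field $\mathcal M$ of meromorphic functions of $z\in\C$. Hence there is a non-zero polynomial $Q$, with coefficients in $\mathcal M[s]$, that vanishes at the formal series
\[
  \hat F_{x,h}=\sum_{k\geq0}\frac{(s/2)^k}{k!}F_0^{(h+2k)}(\gamma_xz)\in\mathcal M[[s]].
\]
Take $Q$ of least total degree. Among the $x$ occurring in $Q$, let $x_*$ maximize $|\gamma_x|$, and rescale $z$ so that $\gamma_{x_*}=1$. Let $Q_h\in\mathcal M[[s]]$ be the partial derivative of $Q$ in the variable $(x_*,h)$, evaluated at these series. By minimality, not all $Q_h$ are zero.

\emph{Expanding at a pole.} The poles of $F_0$ are the odd multiples of $\mathrm i\pi$; they are simple with residue one. If $0<|\gamma|<1$, then $\gamma l$ is an integer for at most one prime $l$. So there are infinitely many poles $z_0$ of $F_0(z)$ at which $F_0(\gamma_xz)$ is holomorphic for all other $x$ occurring in $Q$. Fix one, put $y=z-z_0$, and take Laurent expansions, working in $\C((y))((s))$. Let $\Lambda$ be the fraction field of $\C[[y,s]]$. The coefficients of $Q$ lie in $\Lambda$, as do the occurring $\hat F_{x,h}$ with $x\neq x_*$. Further, $\hat F_{x_*,h}-\partial_y^hE\in\Lambda$, where
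\[
  E=\sum_{k\geq0}\frac{(2k)!}{2^kk!}s^ky^{-2k-1}.
\]
Since $s\,\partial_yE=1-yE$, we get $\hat F_{x_*,h}-H_hE\in\Lambda$, where $H_0=1$ and $H_{h+1}=\partial_yH_h-yH_h/s$. Note that $H_h=H_h(y,s)$ has degree exactly $h$ in $y$.

The series $E$ is transcendental over $\Lambda$. To see this, give $y$ weight one and $s$ weight two, so that $E$ is homogeneous of weight $-1$. The part of lowest weight in a non-trivial relation for $E$ over $\C[[y,s]]$ would be a non-trivial relation with homogeneous polynomial coefficients. Setting $y=1$, the divergent series $\sum_k(2k)!s^k/(2^kk!)$ would be algebraic over $\C(s)$. But algebraic power series have positive radius of convergence.

The relation $Q=0$ therefore persists when $E$ is replaced by an indeterminate. Differentiating in that indeterminate and substituting $E$ back gives
\[
  \sum_hQ_hH_h(z-z_0,s)=0\quad\text{in }\mathcal M((s)).
\]
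The left side is a polynomial in $z_0$ with infinitely many roots, so it is the zero polynomial. The $H_h$ have distinct degrees, so every $Q_h$ is zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:multi}
The functions $P_{C,\alpha}$ are algebraically independent over the field $\R(\theta)$ of rational functions.
\end{lemma}

\begin{proof}
Suppose a non-zero polynomial $Q$ in $\theta$ and the $P_{C,\alpha}$, $|\alpha|\leq N$, vanishes on $\Theta$. Fix $\beta$ such that the conclusion of Lemma \ref{lem:uni} holds for every $j$ and $Q$ remains a non-zero polynomial in its other arguments. By \eqref{eq:heat}, the Taylor series of $P_{C,\alpha}$ in the off-diagonal entries of $\Sigma$, at zero, is
\begin{equation}\label{eq:taylor}
  \exp\Big(\sum_{j<k\text{ in }S(C)}\Sigma_{jk}D_jD_k\Big)\prod_{(j,x)\in C}y_{j,x,\alpha_j},
\end{equation}
where $y_{j,x,h}=F_{\Sigma_{jj}}^{(h)}(x^\tsp\beta)$ and $D_j$ raises the last index of $y_{j,x,h}$ by one. The $\Sigma_{jj}$ and the $y_{j,x,h}$ are jointly algebraically independent, by Lemma \ref{lem:uni} and because different $j$ involve different variables. Hence $Q$ vanishes at the formal series \eqref{eq:taylor} for arbitrary real values of the $\Sigma_{jj}$ and $y_{j,x,h}$.

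For each cell $C$, take as many vectors $\lambda^{C,l}\in\R^{S(C)}$ as there are multi-indices on $S(C)$ with $|\alpha|\leq N$. Choose all entries of all these vectors algebraically independent over $\mathbb Q$. Attach the entry $\lambda^{C,l}_j$ to the row $(j,x)\in C$. Give each entry $\lambda$ an arbitrary real weight $w_\lambda$, and set $y_{j,x,h}=\sum w_\lambda\lambda^h$, summing over the entries attached to $(j,x)$. Then \eqref{eq:taylor} becomes
\begin{equation}\label{eq:expsum}
  \sum\ \prod_{j\in S(C)}w_{\lambda_j}\lambda_j^{\alpha_j}\prod_{j<k\text{ in }S(C)}\exp(\Sigma_{jk}\lambda_j\lambda_k),
\end{equation}
where the sum is over all choices of one entry $\lambda_j$ attached to each row of $C$.

The products $\lambda_j\lambda_k$ are linearly independent over $\mathbb Q$. Thus the exponentials in \eqref{eq:expsum}, together with the off-diagonal entries of $\Sigma$, are algebraically independent. So $Q$ still vanishes, for every $\Sigma$, if the exponentials are replaced by arbitrary numbers. Replace an exponential by one if $\lambda_j$ and $\lambda_k$ come from the same vector, and by zero otherwise. Then \eqref{eq:expsum} equals
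\[
  \sum_l\tau_{C,l}(\lambda^{C,l})^\alpha+\text{terms involving only vectors of cells strictly containing }C,
\]
where $\tau_{C,l}$, the product of the weights in $\lambda^{C,l}$, can be any real number. The square matrix $\{(\lambda^{C,l})^\alpha\}_{\alpha,l}$ is invertible, since its determinant is a non-zero integer polynomial in the entries of the vectors. Choosing the weights in order of decreasing $|C|$, we can therefore give all these sums any prescribed values. Thus $Q$ is the zero polynomial, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:binary}}

\subsection{The Jacobian}

The Jacobian of $P$ has its maximal rank on an open set with null complement. If $M<d$, the constant rank theorem on that set gives (i). Assume from now on that $M\geq d$.

Let $U_C\subseteq\R^d$ be spanned by the vectors $x$ with $(j,x)\in C$, placed in the $\beta$-coordinates, and by the coordinate vectors of $\Sigma_{jk}$, $j,k\in S(C)$. For a set $A$ of cells, let $U_A=\sum_{C\in A}U_C$, and let $\rank(A)$ be the maximal rank over $\Theta$ of the gradients of the $P_C$, $C\in A$. By \eqref{eq:heat} and Lemma \ref{lem:multi}, $\rank(A)$ is the largest rank obtainable by choosing one vector from each $U_C$, $C\in A$. The theorem of \citet{Rado}, in its deficiency form, says that this largest rank is
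\begin{equation}\label{eq:rado}
  \rank(A)=\min_{B\subseteq A}\{\dim U_B+|A\setminus B|\}.
\end{equation}

For $R\subseteq\{1,\dots,r\}$, let $M_R$ be the number of cells with $S(C)\subseteq R$, let $d_R$ be the dimension of the sum of their spaces $U_C$, and put $\Delta(R)=M_R-d_R$. Then $\Delta(\emptyset)=0$ and $\Delta(\{1,\dots,r\})=M-d$. Adding a response $j$ to a non-empty $R$ increases $M_R$ by at least $m_{\{j\}}+M_R$, and increases $d_R$ by at most $m_{\{j\}}+|R|+1\leq m_{\{j\}}+d_R$. So $\Delta(R\cup\{j\})\geq2\Delta(R)$. Considering $\Delta(R)\leq0$ and $\Delta(R)>0$ separately, we obtain
\begin{equation}\label{eq:excess}
  \Delta(R)\leq M-d,\quad\text{with strict inequality if }M>d\text{ and }|R|<r.
\end{equation}

Let $B$ be a set of cells and $R=\bigcup_{C\in B}S(C)$. Then $U_B$ contains the coordinate vectors of $\Sigma_{jj}$, $j\in R$. Add to $B$ the missing cells with $S(C)\subseteq R$, in order of increasing size. Each raises the dimension by at most one: a cell of size one can add only its vector $x$, a cell of size two only its covariance, and a larger cell nothing. Hence $d_R\leq\dim U_B+M_R-|B|$, that is,
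\begin{equation}\label{eq:hall}
  \dim U_B+M-|B|\geq M-\Delta(R).
\end{equation}
By \eqref{eq:rado}--\eqref{eq:hall}, the Jacobian has rank $d$ almost everywhere. This proves (ii).

Now let $M>d$. Let $K$ be the fraction field of the real analytic functions on a connected open set $O\subseteq\Theta$. Let $A_*$ be the set of cells whose gradient is a $K$-linear combination of the other gradients. This set is determined by which minors vanish identically, so it does not depend on $O$. Since $K$ is infinite, there are $\omega_C\in K$, non-zero exactly for $C\in A_*$, such that
\begin{equation}\label{eq:stress}
  \sum_C\omega_C\,\partial_aP_C=0,\qquad a=1,\dots,d,
\end{equation}
where $\partial_a=\partial/\partial\theta_a$.

We claim that \emph{every response belongs to $S(C)$ for some $C\in A_*$}. By \eqref{eq:stress}, removing one cell from $A_*$ does not lower its rank. So for $A=A_*$ the minimum in \eqref{eq:rado} can be attained only at $B=A_*$. Each cell outside $A_*$ adds one to the rank, whence $d=\dim U_{A_*}+M-|A_*|$. The claim follows from \eqref{eq:excess} and \eqref{eq:hall}.

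\subsection{Comparing two parameterizations}

The next proof uses differentials in the manner of \citet{Ax}, together with a comparison of filtrations that is standard in the theory of $D$-modules \citep{HTT}. The vector $\omega$ has a role similar to that of an equilibrium stress in rigidity theory \citep{Connelly}.

\begin{lemma}\label{lem:key}
Suppose $M>d$, and let $\tilde\theta=g(\theta)$ be an analytic diffeomorphism between connected open subsets of $\Theta$ such that $P\circ g=P$. If $j,k\in S(C)$ for some $C\in A_*$, then $\partial\tilde\Sigma_{jk}/\partial\beta=0$.
\end{lemma}

\begin{proof}
The assumptions are symmetric in $g$ and $g^{-1}$, so it suffices to show $\partial\Sigma_{jk}/\partial\tilde\beta=0$.

\emph{Differentials.} Define $K$ and $\omega$ on the domain of $g$. Let $\Omega$ be the space of K\"ahler differentials of $K$ over $\R(\theta)$. This is the $K$-vector space generated by symbols $\dd f$, $f\in K$, subject to additivity, the product rule, and $\dd f=0$ for $f\in\R(\theta)$. Elements that are algebraically independent over $\R(\theta)$ have linearly independent differentials. Since $\partial_a$ preserves $\R(\theta)$, it acts on $\Omega$ by $\partial_a(f\,\dd h)=(\partial_af)\,\dd h+f\,\dd(\partial_ah)$.

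For $Q$ in the real linear span of the $P_{C,\alpha}$, which is closed under each $\partial_a$, define
\[
  u(Q)=\dd Q,\qquad \tilde u(Q)=\dd(Q\circ g)-\sum_{b=1}^d\{(\partial_bQ)\circ g\}\,\dd g_b.
\]
Then $\partial_au(Q)=u(\partial_aQ)$. In computing $\partial_a\tilde u(Q)$ by the chain rule, the terms containing $\dd(\partial_ag_b)$ cancel, leaving $\partial_a\tilde u(Q)=\sum_b(\partial_ag_b)\,\tilde u(\partial_bQ)$. The operators $\nabla_b=\sum_a(\partial\theta_a/\partial\tilde\theta_b)\,\partial_a$ on $\Omega$ thus satisfy
\begin{equation}\label{eq:nabla}
  \nabla_bu(Q)=\sum_a\frac{\partial\theta_a}{\partial\tilde\theta_b}\,u(\partial_aQ),\qquad
  \nabla_b\tilde u(Q)=\tilde u(\partial_bQ),
\end{equation}
as well as $\nabla_b(fv)=(\partial f/\partial\tilde\theta_b)v+f\nabla_bv$. Differentiating $P\circ g=P$ and using \eqref{eq:stress} gives $\sum_C\omega_C\{(\partial_bP_C)\circ g\}=0$ for all $b$, since $g$ has an invertible Jacobian. Consequently,
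\begin{equation}\label{eq:common}
  v_0:=\sum_C\omega_Cu(P_C)=\sum_C\omega_C\tilde u(P_C).
\end{equation}

\emph{Filtrations.} Let $V_h$ and $\tilde V_h$ be the $K$-spans of the $u(P_{C,\alpha})$ and the $\tilde u(P_{C,\alpha})$, respectively, with $|\alpha|\leq h$. Put $V_{-1}=\tilde V_{-1}=0$ and $V=\bigcup_hV_h$. By \eqref{eq:heat} and \eqref{eq:nabla}, each $\nabla_b$ maps $V_h$ into $V_{h+2}$ and $\tilde V_h$ into $\tilde V_{h+2}$. We claim that, for some $h_0$,
\begin{equation}\label{eq:filt}
  V\cap\tilde V_{2h+1}\subseteq V_{2h+h_0}\quad\text{for all }h\geq0.
\end{equation}
Indeed, the $\nabla_b$ induce commuting $K$-linear maps of degree one on $G=\bigoplus_{h\geq0}\tilde V_{2h+1}/\tilde V_{2h-1}$. This makes $G$ a graded module over a polynomial ring in $d$ variables over $K$. By \eqref{eq:heat} and \eqref{eq:nabla}, it is generated by the finite-dimensional space $\tilde V_1$. The images of the spaces $V\cap\tilde V_{2h+1}$ form a graded submodule, which by Hilbert's basis theorem has finitely many homogeneous generators. Represent them by elements of $V$, all lying in some $V_{h_0}$. Modulo $V\cap\tilde V_{2h-1}$, any element of $V\cap\tilde V_{2h+1}$ is a $K$-linear combination of these representatives, each acted on by at most $h$ of the operators $\nabla_b$. Such a combination lies in $V_{2h+h_0}$, and \eqref{eq:filt} follows by induction.

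\emph{Conclusion.} Let $\tilde\theta_b$ be an element of $\tilde\beta$. Then $\nabla_b$ maps $\tilde V_h$ into $\tilde V_{h+1}$, so \eqref{eq:common} and \eqref{eq:filt} give
\begin{equation}\label{eq:slow}
  \nabla_b^{2h}v_0\in V\cap\tilde V_{2h}\subseteq V_{2h+h_0}.
\end{equation}
On the other hand, the $u(P_{C,\alpha})$ are linearly independent by Lemma \ref{lem:multi}. Identify $u(P_{C,\alpha})$ with the monomial $z^\alpha$ in a component indexed by $C$. The map $V_h/V_{h-1}\to V_{h+2}/V_{h+1}$ induced by $\nabla_b$ then multiplies component $C$ by
\[
  \frac12\sum_{j,k\in S(C)}\frac{\partial\Sigma_{jk}}{\partial\tilde\theta_b}z_jz_k.
\]
If this polynomial were non-zero for some $C$ with $\omega_C\neq0$, we would have $\nabla_b^{2h}v_0\notin V_{4h-1}$ for every $h$. That contradicts \eqref{eq:slow} for large $h$.
\end{proof}

\subsection{Proof of (iii)}

Suppose the set of unidentified parameters is not null. Let $\Theta_0$ be the open set where $P$ has rank $d$; its complement is null. By the area formula, $P(\Theta\setminus\Theta_0)$ has zero $d$-dimensional Hausdorff measure, so its preimage in $\Theta_0$ is null. By countable covering, there are then disjoint balls $O_1,O_2\subseteq\Theta_0$, on each of which $P$ is an embedding, such that $P(\theta)\in P(O_2)$ for a non-null set of $\theta\in O_1$. Locally, $P(O_2)$ is the zero set of analytic functions. An analytic function that vanishes on a non-null subset of a connected open set vanishes on all of it. Hence $P(O)\subseteq P(O_2)$ for some ball $O\subseteq O_1$. The map $g=(P|_{O_2})^{-1}\circ P$ on $O$ satisfies the assumptions of Lemma \ref{lem:key} and has no fixed point.

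Fix $\Sigma$, with distinct diagonal entries and no zero entries, such that $\{\beta:(\beta,\Sigma)\in O\}$ is a non-empty ball, and let $\beta$ vary in that ball. Every response occurs in $A_*$, so by Lemma \ref{lem:key} each $t_j=\tilde\Sigma_{jj}$ is constant. Put $s_j=\Sigma_{jj}$ and $T_j=T_{s_j,t_j}$. Cells of size one give
\begin{equation}\label{eq:marg}
  x^\tsp\tilde\beta=T_j(x^\tsp\beta)\quad\text{for every row }(j,x).
\end{equation}
Since $g$ has no fixed point, Theorem \ref{thm:mixed}(a) shows that $t_j\neq s_j$ for some $j$. Fix such a $j$ and a row $(j,x)$ belonging to a cell in $A_*$.

\emph{Case 1: $x$ is a linear combination of the vectors of the other rows.} Differentiating \eqref{eq:marg} shows that, for every row $(k,x_*)$, the vector $x_*$ is a left eigenvector of $\partial\tilde\beta/\partial\beta$ with eigenvalue $T_k'(x_*^\tsp\beta)$. Eigenspaces for distinct eigenvalues are independent. So at each $\beta$, some row $(k,x_*)\neq(j,x)$ satisfies $T_k'(x_*^\tsp\beta)=T_j'(x^\tsp\beta)$. By analyticity, one row does so for all $\beta\in\R^q$. Since $T_j'$ is not constant, $x_*=\pm\gamma x$ for some $\gamma>0$, and integration gives $T_j(u)=T_k(\gamma u)/\gamma$.

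Now compare the expansions \eqref{eq:tail}. The constant terms give $t_k-s_k=\gamma(t_j-s_j)\neq0$. The exponential terms then give $\gamma=1$ and $s_k=s_j$. Thus $k=j$ and $x_*=\pm x$, which is impossible by \eqref{eq:sign} and because the two rows are distinct.

\emph{Case 2: $x$ is not such a combination.} Take a direction in $\R^q$ orthogonal to the vectors of all other rows but not to $x$. In that direction, \eqref{eq:stress} reads $\sum_{C\ni(j,x)}\omega_CP_{C,1_j}=0$. Since $P_{C,1_j}>0$, at least two cells in $A_*$ contain $(j,x)$, and one of them contains another row $(k,x_*)$. By Lemma \ref{lem:key}, $\tilde\Sigma_{jk}$ is constant. As $x$ and $x_*$ are linearly independent, the cell $\{(j,x),(k,x_*)\}$ gives
\[
  \E\{F_0(u+Z_j)F_0(v+Z_k)\}=\E[F_0\{T_j(u)+\tilde Z_j\}F_0\{T_k(v)+\tilde Z_k\}]
\]
for $(u,v)$ in an open set, and hence on $\R^2$. Here $(Z_j,Z_k)$ and $(\tilde Z_j,\tilde Z_k)$ are centered normal, with the fixed covariance matrices taken from $\Sigma$ and $\tilde\Sigma$.

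Divide by $F_{s_k}(v)=F_{t_k}\{T_k(v)\}$ and let $v\to-\infty$. By dominated convergence, the left side tends to $\E\{F_0(u+Z_j)e^{Z_k}\}/\E(e^{Z_k})=F_{s_j}(u+\Sigma_{jk})$, and similarly for the right side. Therefore $T_j(u+\Sigma_{jk})=T_j(u)+\tilde\Sigma_{jk}$ for all $u$. Letting $u\to\infty$ gives $\tilde\Sigma_{jk}=\Sigma_{jk}\neq0$, so $T_j(u)-u$ is periodic. This contradicts \eqref{eq:tail}. \qed

\section{Proof of Theorem \ref{thm:classical}}

If some response is not binary, Theorem \ref{thm:mixed} applies. Otherwise Theorem \ref{thm:binary} applies, with $M=m(2^r-1)$, $d=rp+r(r+1)/2$, and $m\geq p$. We have $M<d$ exactly when $m=p$ and either $r=1$, or $r=2$ and $p\leq2$, or $r=3$ and $p=1$. We have $M=d$ exactly when $r=1$ and $m=p+1$, or $r=2$ and $m=p=3$. It remains to treat these two cases. Below, $\Phi$ and $\phi$ are the standard normal distribution function and density.

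\subsection{One response and $m=p+1$}

Suppose first that \eqref{eq:par} holds, and let $(z_1,\dots,z_4)=(v_1^\tsp\beta,v_2^\tsp\beta,-v_3^\tsp\beta,-v_4^\tsp\beta)$. For almost every $\beta$, $z_h+z_l\neq0$ for all $h,l$. If $(\beta,s)$ and $(\tilde\beta,t)$ give the same distribution and $t\neq s$, then $\sum_lz_l=\sum_lT(z_l)=0$, where $T=T_{s,t}$. By Lemma \ref{lem:shk}, $T$ is strictly concave or strictly convex on $[0,\infty)$. If three of the $z_l$ have the same sign, this contradicts strict subadditivity or superadditivity. Otherwise the $|z_l|$ form two disjoint pairs with equal sums. One pair then lies strictly between the other, so the corresponding sums of $T$ differ, again a contradiction. Thus $t=s$, and so $\tilde\beta=\beta$.

Suppose next that there is no relation \eqref{eq:par}. The distinct design points $x_1,\dots,x_m$ satisfy exactly one linear relation up to scale. Write it as $\sum_{i=1}^Na_ix_i=0$, with $w_i=|a_i|$ and $0<w_1\leq\dots\leq w_N$. The vectors $(x_i^\tsp\beta)_{i\leq m}$ fill the hyperplane defined by this relation. The intercept gives $\sum_ia_i=0$ and $N\geq3$. By assumption, $(w_i)$ is not proportional to $(1,1,2)$ or $(1,1,1,1)$.

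If $w_1<w_{N-1}$, let $I=\{N-1\}$. Otherwise $N\geq4$ and $w_1=\dots=w_{N-1}$, and we let $I=\{2,3\}$. In both cases $1\notin I$ and
\[
  w_1<w_-<w_+,\qquad\text{where }w_-=\sum_{i\in I}w_i,\quad w_+=\sum_{i\notin I}w_i.
\]
Let $\epsilon_i=-1$ on $I$ and $\epsilon_i=1$ elsewhere. There are $u_i>0$ with
\[
  \sum_i\epsilon_iw_iu_i=0,\qquad\sum_i\epsilon_iw_i\sqrt{u_i}<0.
\]
Indeed, these conditions hold for $u_1=1/w_1$, $u_i=1/w_-$ on $I$, and $u_i=0$ otherwise, and this point can be perturbed. For $\lambda>0$, choose $\beta_\lambda$ with $a_ix_i^\tsp\beta_\lambda=\lambda\epsilon_iw_iu_i$ for $i\leq N$. Define $H(\beta,s,t)=\sum_ia_iT_{s,t}(x_i^\tsp\beta)$.

By \eqref{eq:tail}, $H(\beta_\lambda,1,2)\to(w_+-w_-)/2>0$ as $\lambda\to\infty$. Since $t^{-1/2}F_t^{-1}\to\Phi^{-1}$ pointwise, we also have
\[
  \lim_{t\to\infty}t^{-1/2}H(\beta_\lambda,1,t)=\sum_i\epsilon_iw_i\Phi^{-1}\{F_1(\lambda u_i)\}.
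\]
This is negative for large $\lambda$, because $\Phi^{-1}\{F_1(u)\}\sim\sqrt{2u}$ as $u\to\infty$. Hence there are $\lambda$ and $t_1>2$ such that $H(\beta,s,2)>0>H(\beta,s,t_1)$ for all $(\beta,s)$ near $(\beta_\lambda,1)$. For each such $(\beta,s)$, some $t\in(2,t_1)$ gives $H(\beta,s,t)=0$. Then there is a $\tilde\beta$ with $x_i^\tsp\tilde\beta=T_{s,t}(x_i^\tsp\beta)$ for all $i$. So an open set of parameters is unidentified.

\subsection{Two responses and $m=p=3$}

The six latent means vary freely. We can therefore use as coordinates the six marginal success probabilities $\mu_{ij}$, together with $(s_1,s_2,\sigma)=(\Sigma_{11},\Sigma_{22},\Sigma_{12})$. Let $J_s=F_s'\circ F_s^{-1}$ and $\ell_s=\partial\log J_s/\partial s$. By \eqref{eq:heat}, the three joint success probabilities are analytic functions of the form
\[
  \mu_{i1}\mu_{i2}+\sigma J_{s_1}(\mu_{i1})J_{s_2}(\mu_{i2})+O(\sigma^2).
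\]
At a point with $\mu_{i1}=\mu_{i2}=\mu_i$, the Jacobian determinant of $P$ is thus, up to sign,
\begin{equation}\label{eq:det}
  \sigma^2\det\big[\ell_{s_1}(\mu_i),\ \ell_{s_2}(\mu_i),\ 1\big]_{i=1}^3\prod_{i=1}^3J_{s_1}(\mu_i)J_{s_2}(\mu_i)+O(\sigma^3).
\end{equation}

The functions $\ell_s$, $s>0$, span an infinite-dimensional space. If not, the functions $\log(\sqrt tJ_t/J_1)=(\log t)/2+\int_1^t\ell_s\,\dd s$ would span a finite-dimensional space, which is closed under pointwise limits. Each of them is bounded, since $J_t(\mu)\sim\min(\mu,1-\mu)$ at both endpoints. But their limit as $t\to\infty$ is $\log\{(\phi\circ\Phi^{-1})/J_1\}$, which is unbounded.

We can therefore choose $s_1\neq s_2$ with $\ell_{s_1},\ell_{s_2},1$ linearly independent, and then $\mu_1,\mu_2,\mu_3$ and a small $\sigma\neq0$ for which \eqref{eq:det} is non-zero. Interchanging $s_1$ and $s_2$ gives a different parameter which, by symmetry, has the same value of $P$ and a non-singular Jacobian. By the inverse function theorem, disjoint neighborhoods of the two parameters have images that share an open set. So an open set of parameters is unidentified. \qed

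\begin{thebibliography}{}

\bibitem[Ax, 1971]{Ax}
Ax, J. (1971). On Schanuel's conjectures. {\em Annals of Mathematics}, 93:252--268.

\bibitem[Bai et~al., 2020]{Bai}
Bai, H., Zhong, Y., Gao, X., and Xu, W. (2020). Multivariate mixed response model with pairwise composite-likelihood method. {\em Stats}, 3(3):203--220.

\bibitem[Connelly, 2005]{Connelly}
Connelly, R. (2005). Generic global rigidity. {\em Discrete \& Computational Geometry}, 33:549--563.

\bibitem[Coull and Agresti, 2000]{Coull}
Coull, B.~A. and Agresti, A. (2000). Random effects modeling of multiple binomial responses using the multivariate binomial logit-normal distribution. {\em Biometrics}, 56:73--80.

\bibitem[Cui and Xu, 2026]{Cui}
Cui, C. and Xu, G. (2026). Identifiability of latent variable models with flexible latent distributions. arXiv:2611.23052.

\bibitem[Dunson, 2000]{Dunson}
Dunson, D.~B. (2000). Bayesian latent variable models for clustered mixed outcomes. {\em Journal of the Royal Statistical Society, Series B}, 62(2):355--366.

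\bibitem[Ekvall and Molstad, 2022]{EM}
Ekvall, K.~O. and Molstad, A.~J. (2022). Mixed-type multivariate response regression with covariance estimation. arXiv:2101.08436, version of March 2022.

\bibitem[Hotta et~al., 2008]{HTT}
Hotta, R., Takeuchi, K., and Tanisaki, T. (2008). {\em D-Modules, Perverse Sheaves, and Representation Theory}. Birkh\"auser, Boston.

\bibitem[Karlin, 1968]{Karlin}
Karlin, S. (1968). {\em Total Positivity}. Stanford University Press, Stanford.

\bibitem[K\"uchenhoff, 1995]{Kuchenhoff}
K\"uchenhoff, H. (1995). The identification of logistic regression models with errors in the variables. {\em Statistical Papers}, 36:41--47.

\bibitem[Labouriau, 2014]{Labouriau}
Labouriau, R. (2014). A note on the identifiability of generalized linear mixed models. arXiv:1405.0673.

\bibitem[Rabe-Hesketh and Skrondal, 2001]{RHS}
Rabe-Hesketh, S. and Skrondal, A. (2001). Parameterization of multivariate random effects models for categorical data. {\em Biometrics}, 57(4):1256--1264.

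\bibitem[Rado, 1942]{Rado}
Rado, R. (1942). A theorem on independence relations. {\em Quarterly Journal of Mathematics}, 13:83--89.

\bibitem[Shklyar, 2015]{Shklyar}
Shklyar, S. (2015). Identifiability of logistic regression with homoscedastic error: Berkson model. {\em Modern Stochastics: Theory and Applications}, 2(2):131--146.

\bibitem[Sontag, 2002]{Sontag}
Sontag, E.~D. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. {\em Journal of Nonlinear Science}, 12:553--583.

\end{thebibliography}

\end{document}
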